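# Uncountably many maximizing measures by truncating Birkhoff averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinoda proved that if the ergodic measures of a continuous map form a nontrivial arcwise connected set, then a dense set of continuous functions has uncountably many ergodic maximizing measures. We give a short elementary proof: repeatedly subtract from the function the part of a Birkhoff average that lies above a suitable level. The proof uses neither the Bishop–Phelps theorem nor the ergodic decomposition nor the theory of Choquet simplices. It makes every measure in a prescribed compact set of almost maximizing ergodic measures exactly maximizing. We also reprove Shinoda's theorem for subshifts of finite type, and show that the density statement holds if and only if the set of ergodic measures has no isolated point.

## 1. Introduction

Let $T$ be a continuous self-map of a nonempty compact metric space $X$. Let $M$ be the set of invariant Borel probability measures, with the weak\* topology. It is compact, convex and metrizable, and its extreme points form the set $E$ of ergodic measures. Give $C(X)$ the supremum norm. For $f\in C(X)$ write $\nu(f)=\int f\,d\nu$ and

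$$
\beta(f)=\max_{\nu\in M}\nu(f),\qquad
\operatorname{Max}(f)=\{\nu\in M:\nu(f)=\beta(f)\},\qquad
A_nf=\frac1n\sum_{i=0}^{n-1}f\circ T^i .
$$

We reprove the two theorems of Shinoda [S], labelled as in the preprint.

**Theorem A.** *Suppose $E$ is arcwise connected and has more than one point. Then, for a dense set of $g\in C(X)$, the set $\operatorname{Max}(g)$ contains uncountably many ergodic measures.*

**Theorem B.** *Let $(X,T)$ be a topologically mixing subshift of finite type with more than one point. Then, for a dense set of $g\in C(X)$, the set $\operatorname{Max}(g)$ contains uncountably many ergodic measures with full support and positive entropy.*

The one-point cases must be excluded. In [S] this is part of the convention on arcwise connectedness, and is implicit in Theorem B.

### Previously known proofs

Shinoda puts a non-atomic measure on an arc in $E$ and takes its barycentre. The Bishop–Phelps theorem, in Israel's form [I], approximates this barycentre in norm by a tangent functional to $\beta$, which is then identified as a maximizing measure. Since ergodic decomposition is an isometry, uncountably many points of the arc are maximizing for the perturbed function. Theorem B also uses Sigmund's construction of paths of ergodic measures. The later extensions by Shinoda, Takahasi and Yamamoto [STY] and by Hou, Lin and Tian [HLT] use the same Bishop–Phelps argument. Morris [M] had used Bishop–Phelps to make a single almost maximizing ergodic measure maximizing.

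A second way to prescribe maximizing measures uses the theory of Choquet simplices. Jenkinson [J1] proved that the closed convex hull of any nonempty compact subset of $E$ equals $\operatorname{Max}(g)$ for some $g$. For amenable group actions, Hedges [H, Theorem 3.1] recently found the exact distance from a given function to the set of functions maximized by one given ergodic measure. That proof uses Edwards' interpolation theorem and the representation of continuous affine functions on $M$ by elements of $C(X)$.

### What is new

For a nonempty compact set $K\subset E$, define the *gap*

$$
\Delta_K(f)=\beta(f)-\min_{\mu\in K}\mu(f)\ \ge 0 .
$$

The gap is continuous in $f$, and it vanishes exactly when $K\subset\operatorname{Max}(f)$.

**Theorem 1.** *Let $K\subset E$ be nonempty and compact, let $f\in C(X)$, and let $r>\Delta_K(f)$. Then there is $g\in C(X)$ with*

$$
f-r\le g\le f\qquad\text{and}\qquad K\subset\operatorname{Max}(g).
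$$

The main contribution is the elementary proof of Theorem 1, from which Theorem A follows at once. Both proofs are in Section 2. Beyond basic facts about $M$, they use only the mean ergodic theorem and Dini's theorem. None of the results described above is used.

The conclusion is also stronger than in [S], since a whole prescribed arc becomes maximizing. Section 3 proves Theorem B, with explicit Markov measures in place of Sigmund's paths. Section 4, which is not needed for Theorems A and B, gives the necessary and sufficient hypothesis for Theorem A.

For a single measure, Theorem 1 is essentially known [M, H], and the simplex methods could also be adapted to compact $K$. To my knowledge, the proof given here and the characterization in Section 4 are new. The ingredients are classical: replacing a function by its Birkhoff average, subadditivity along powers of two, successive approximation as in the proof of Tietze's theorem, and Markov approximation.

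## 2. Proofs of Theorem 1 and Theorem A

We use two standard facts (see [J2, §2]), and recall why they hold.

1. *Every $f\in C(X)$ has an ergodic maximizing measure.* The set $\operatorname{Max}(f)$ is a nonempty compact face of $M$. It therefore has an extreme point, and that point is extreme in $M$.

2. *We have $\limsup_n\max_X A_nf\le\beta(f)$.* If $x_n$ maximizes $A_nf$, then $\max_X A_nf$ is the integral of $f$ against $\frac1n\sum_{i<n}\delta_{T^ix_n}$. Every weak\* limit point of these measures is invariant.

Fix $K$ as in Theorem 1 and write $\Delta=\Delta_K$.

**Lemma.** *If $\Delta(f)<a$ and $b>0$, then there is $f'\in C(X)$ with $f-a\le f'\le f$ and $\Delta(f')<b$.*

*Proof.* Put $c=\min_{\mu\in K}\mu(f)$ and

$$
F_n=f-\max(A_nf-c,\,0).
$$

Since $\beta(f)-c<a$, Fact 2 gives $f-a\le F_n\le f$ for all large $n$. Every $\nu\in M$ satisfies $\nu(f)=\nu(A_nf)$, so

$$
\nu(F_n)=\int\min(A_nf,\,c)\,d\nu. \tag{$*$}
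$$

In particular, $\beta(F_n)\le c$.

Let $\mu\in K$. By the ergodic theorem, $A_nf\to\mu(f)$ in $L^1(\mu)$. Hence $(*)$ gives

$$
\mu(F_n)\to\min(\mu(f),c)=c .
$$

Moreover, $A_{2n}f=\frac12\big(A_nf+(A_nf)\circ T^n\big)$ and the function $\min(\cdot,c)$ is concave. So $(*)$ and invariance give $\mu(F_{2n})\ge\mu(F_n)$.

Thus the continuous functions $\mu\mapsto\mu(F_{2^k})$ increase pointwise to the constant $c$ on the compact set $K$. By Dini's theorem they converge uniformly. For large $k$, the function $f'=F_{2^k}$ therefore satisfies $\min_{\mu\in K}\mu(f')>c-b$. Since $\beta(f')\le c$, we get $\Delta(f')<b$. ∎

**Proof of Theorem 1.** Write $r=r_0+r_1+\cdots$ with all $r_j>0$ and $r_0>\Delta(f)$. Starting from $f_0=f$, apply the Lemma repeatedly to obtain continuous functions with

$$
f_j-r_j\le f_{j+1}\le f_j,\qquad \Delta(f_{j+1})<r_{j+1}.
$$

They converge uniformly to some $g\in C(X)$ with $f-r\le g\le f$. Finally, $\Delta(g)=\lim_j\Delta(f_j)=0$. ∎

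**Proof of Theorem A.** Let $f\in C(X)$ and $\varepsilon>0$. Choose an ergodic $\mu_0\in\operatorname{Max}(f)$ and an arc $(\mu_t)_{0\le t\le1}$ in $E$ starting at $\mu_0$. For small $s>0$, the uncountable compact set $K=\{\mu_t:0\le t\le s\}$ satisfies $\Delta_K(f)<\varepsilon$. Theorem 1 gives $g$ with $\|g-f\|\le\varepsilon$ and $K\subset\operatorname{Max}(g)$. ∎

**Remark.** The bound in Theorem 1 is sharp. If $f-r\le g\le f$ and $K\subset\operatorname{Max}(g)$, then every $\mu\in K$ satisfies $\mu(f)\ge\mu(g)=\beta(g)\ge\beta(f)-r$. Hence $r\ge\Delta_K(f)$.

## 3. Proof of Theorem B

The shift may be one-sided or two-sided. After recoding, $X$ is the space of infinite vertex paths in a finite, strongly connected directed graph that is not a single cycle. We use nothing more, so the proof covers every infinite irreducible subshift of finite type.

The stationary simple random walk on the graph gives a fully supported measure $\lambda\in M$. There are also periodic orbit measures, so $M$ has more than one point.

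**Markov approximation.** Write $[w]$ for the cylinder of a word $w$. Let $\rho\in M$ have full support, and let $k\ge1$. Define a Markov chain on the allowed words of length $k$. For each allowed word $a_0\cdots a_k$, it moves from $a_0\cdots a_{k-1}$ to $a_1\cdots a_k$ with probability

$$
\frac{\rho[a_0\cdots a_k]}{\rho[a_0\cdots a_{k-1}]}>0 .
$$

The vector $(\rho[w])_{|w|=k}$ is stationary because $\rho$ is invariant. The chain therefore defines a measure $\rho^{(k)}\in M$ that agrees with $\rho$ on cylinders of length $k+1$.

All allowed transitions have positive probability, so $\rho^{(k)}$ has full support and the chain is irreducible. By the standard facts on irreducible Markov chains [W], the measure $\rho^{(k)}$ is ergodic and has entropy

$$
-\sum_{wa}\rho[wa]\log\frac{\rho[wa]}{\rho[w]},
$$

where the sum runs over allowed words $wa$ with $|w|=k$ and $a$ a symbol. This entropy is positive, since some $w$ has two allowed continuations.

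**An almost maximizing arc.** Let $f\in C(X)$ and $\varepsilon>0$. There are two distinct invariant measures giving $f$ an integral greater than $\beta(f)-\varepsilon$: take a maximizing measure, and move it slightly towards any other element of $M$. Mixing both with the same small proportion of $\lambda$, we obtain distinct, fully supported $\rho_0,\rho_1\in M$ with $\rho_i(f)>\beta(f)-\varepsilon$.

Choose a locally constant function $u$ with $\|u-f\|<\varepsilon$. Take $k$ so large that $u$ depends on at most $k+1$ consecutive coordinates and that $\rho_0[v]\ne\rho_1[v]$ for some word $v$ of length $k+1$. For $0\le t\le1$ put

$$
\rho_t=(1-t)\rho_0+t\rho_1,\qquad \mu_t=\rho_t^{(k)} .
$$

The $\mu_t$-measure of each cylinder is continuous in $t$, and $\mu_t[v]=\rho_t[v]$ is injective in $t$. So $K=\{\mu_t:0\le t\le1\}$ is an arc of ergodic measures with full support and positive entropy.

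Since $\mu_t(u)=\rho_t(u)$, we have

$$
\mu_t(f)>\rho_t(f)-2\varepsilon>\beta(f)-3\varepsilon
$$

for all $t$. Hence $\Delta_K(f)<3\varepsilon$. Theorem 1 gives $g$ with $\|g-f\|\le3\varepsilon$ and $K\subset\operatorname{Max}(g)$. ∎

## 4. Complements

This section uses Hahn–Banach separation and three further textbook facts.

- If $L\subset M$ is compact, then every extreme point of its closed convex hull $\overline{\operatorname{conv}}\,L$ lies in $L$ (Milman's theorem, [P, Proposition 1.5]). In particular, $E\cap\overline{\operatorname{conv}}\,L\subset L$.
- The extreme points of a metrizable compact convex set form a $G_\delta$ set [P, Proposition 1.3]. So $E$ is a Polish space.
- A nonempty Polish space without isolated points contains a Cantor set [K, Theorem 6.2].

First, we can exclude all unwanted maximizing measures. The case $f=0$ recovers Jenkinson's theorem [J1] for continuous maps.

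**Proposition 2.** *In Theorem 1, $g$ can be chosen so that $\operatorname{Max}(g)=\overline{\operatorname{conv}}\,K$. The ergodic maximizing measures of $g$ are then exactly the elements of $K$.*

*Proof.* Put $F=\overline{\operatorname{conv}}\,K$ and let $\nu\in M\setminus F$. By separation, there are $u\in C(X)$ and $\delta>0$ with $\nu(u)<\min_{\mu\in K}\mu(u)-\delta$. Theorem 1 gives $v$ with $u-\Delta_K(u)-\delta\le v\le u$ and $K\subset\operatorname{Max}(v)$. Then

$$
\beta(v)\ge\beta(u)-\Delta_K(u)-\delta=\min_{\mu\in K}\mu(u)-\delta>\nu(u)\ge\nu(v).
$$

So the closed convex set $\operatorname{Max}(v)$ contains $F$ but not $\nu$. Since $M\setminus F$ is second countable, there are countably many functions $v_1,v_2,\dots$ with $\bigcap_j\operatorname{Max}(v_j)=F$. (If $F=M$, take $v_j=0$.)

Choose $0<\eta<r-\Delta_K(f)$. By adding constants and multiplying by positive constants, arrange that $-2^{-j}\eta\le v_j\le0$ for $j\ge1$. Theorem 1 gives $v_0$ with $f-(r-\eta)\le v_0\le f$ and $K\subset\operatorname{Max}(v_0)$.

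Put $g=\sum_{j\ge0}v_j$, so that $f-r\le g\le f$. The summands have a common maximizing measure. Therefore a measure maximizes $g$ exactly when it maximizes every summand, and $\operatorname{Max}(g)=F$. Milman's theorem gives $E\cap F=K$. ∎

Thus, in Theorem B, we may require that *all* ergodic maximizing measures have full support and positive entropy, and that they form an arc.

**Theorem 3.** *For any continuous self-map of a nonempty compact metric space, the following are equivalent.*

*(a) The space $E$ has no isolated point.*

*(b) For a dense set of $g\in C(X)$, the set $E\cap\operatorname{Max}(g)$ is a Cantor set.*

*(c) For a dense set of $g\in C(X)$, the set $E\cap\operatorname{Max}(g)$ is uncountable.*

*(d) For a dense set of $g\in C(X)$, the set $E\cap\operatorname{Max}(g)$ has at least two elements.*

*Proof.* Assume (a), and let $f\in C(X)$ and $\varepsilon>0$. The set

$$
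U=\{\mu\in E:\mu(f)>\beta(f)-\varepsilon\}
$$

is nonempty and open in $E$. It is therefore Polish without isolated points, and contains a Cantor set $K$. By compactness $\Delta_K(f)<\varepsilon$, so Proposition 2 gives (b).

Clearly (b) implies (c), and (c) implies (d).

Finally, suppose that $\mu$ is isolated in $E$. If $E=\{\mu\}$, then (d) fails. Otherwise let $L$ be the closure of $E\setminus\{\mu\}$ in $M$. Then $\mu\notin L$, so $\mu\notin\overline{\operatorname{conv}}\,L$ by Milman's theorem. By separation, the open set

$$
\{g\in C(X):\mu(g)>\max_{\nu\in L}\nu(g)\}
$$

is nonempty. Each function in it has $\mu$ as its only ergodic maximizing measure, so (d) fails. ∎

**Remark (the local statement in [S]).** Assume (a), which holds under the hypothesis of Theorem A. Let $\mu\in\operatorname{Max}(f)$ lie in the closure of $E$, and let $V$ be an open neighbourhood of $\mu$ in $M$. Then $U\cap V$ is nonempty, and we may choose $K$ inside it. So arbitrarily small perturbations of $f$ have uncountably many ergodic maximizing measures in $V$.

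This is the Corollary in the introduction of [S]. The condition $\mu\in\overline E$ is not written there, but it is necessary: otherwise some $V$ contains no ergodic measure at all.

## References

[H] C. E. Hedges, *Computing freezing potentials from prescribed ergodic measures*, arXiv:2612.15809 (2026).

[HLT] X. Hou, W. Lin and X. Tian, *Complete realization of multifractal entropy spectra and pressure functions*, arXiv:2605.20617 (2026).

[I] R. B. Israel, *Convexity in the Theory of Lattice Gases*, Princeton University Press, 1979.

[J1] O. Jenkinson, *Every ergodic measure is uniquely maximizing*, Discrete Contin. Dyn. Syst. 16 (2006), 383–392.

[J2] O. Jenkinson, *Ergodic optimization in dynamical systems*, Ergodic Theory Dynam. Systems 39 (2019), 2593–2618; arXiv:1712.02307.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[M] I. D. Morris, *Ergodic optimization for generic continuous functions*, Discrete Contin. Dyn. Syst. 27 (2010), 383–388.

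[P] R. R. Phelps, *Lectures on Choquet's Theorem*, 2nd ed., Lecture Notes in Mathematics 1757, Springer, 2001.

[S] M. Shinoda, *Ergodic maximizing measures of non-generic, yet dense continuous functions*, arXiv:1704.05616 (2017). Published as *Uncountably many maximizing measures for a dense subset of continuous functions*, Nonlinearity 31 (2018), 2192–2200.

[STY] M. Shinoda, H. Takahasi and K. Yamamoto, *Ergodic optimization for continuous functions on non-Markov shifts*, arXiv:2406.01123 (2024).

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
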